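\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Universal Decoding for Gaussian MIMO--ISI:\\
A Short Proof by Cone Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Elkayam and Feder: on a cyclic
Gaussian multiple-input multiple-output channel with intersymbol
interference, a decoder that minimizes a weighted sum of residual
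log-determinants has the same error exponent as maximum-likelihood
decoding for the spherical ensemble. The proof takes place in the
codeword space. One gamma moment bounds the probability that a
competitor wins under the determinant rule. For the reverse bound, we
draw rays from the least-squares projection of the transmitted word onto
the output. Typical rays meet the coding sphere at words almost as likely
as the transmitted one, whatever the channel gain, and the volume of the
cone they fill bounds the probability of these words. The argument needs
only that the frequency blocks grow in length. For bounded whitened tap
sums, it therefore covers any memory sublinear in the blocklength. We
also recover the two companion theorems on prescribed block energies,
without their lower-energy and gain conditions.
\end{abstract}

\section{Introduction}
Maximum-likelihood (ML) decoding on a Gaussian channel uses the taps and
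the noise covariance. A universal decoder must reach the same
random-coding error exponent with neither. Elkayam and Feder~\cite{ef}
recently found such a decoder for cyclic multiple-input multiple-output
(MIMO) channels with intersymbol interference (ISI), when the codewords
are uniform on an energy sphere. It divides the frequencies into blocks,
regresses each candidate on the output within each block, and compares
the determinants of the residuals. We give a shorter proof of their
theorem, for the same decoder and ensemble and under weaker assumptions.

The error of a decoder on a random codebook is governed by its pairwise
error probability (PEP), the chance that one independent word scores at
least as well as the transmitted word. As in~\cite{ef}, we need an upper
bound on the universal PEP and a comparable lower bound for ML. The proof
in~\cite{ef} obtains both from the density of a sufficient statistic,
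derived from the complex Wishart law. The lower bound integrates this
density over half of a ball. To keep that ball inside the support, the
proof estimates the normalizing constant, cuts off large scores, and
bounds the residual eigenvalues from below. A change of measure then
leads from a block-constant channel to the true one.

Earlier work suggests a different route. Merhav~\cite{merhav} and
Huleihel and Merhav~\cite{hm} count competitors whose likelihood is
only \emph{nearly} that of the transmitted word. They estimate the volume
of such words through a Gaussian backward channel, after discarding a
negligible set of outcomes. We take these ideas from them. Their results
concern scalar channels and energy shells of positive thickness, and the
ISI argument of~\cite{hm} uses a bounded channel gain and a floor on the
residual. Threshold comparisons also appear in the general theory of
Feder and Lapidoth~\cite{fl}. Lomnitz and Feder~\cite{lf} bound the tail
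of an empirical determinant using a moment and Gram--Schmidt
orthogonalization, and our upper bound adapts their method. Frequency
blocks were used for this type of channel by Lapidoth and
Telatar~\cite{lt}. A related treatment of ISI through merged metrics is
given in~\cite{efpep}.

The theorem of~\cite{ef} has an exact energy sphere and places no bound
on the gain. The natural way to bring a nearby word onto the sphere is
to rescale it from the origin, but a large gain can turn even a small
rescaling into a large loss of likelihood. Our main step is to change
the center. Split the transmitted word into its projection onto the
output and a residual $v$, and rescale from the projection. For a
block-constant channel $H$, orthogonality gives
$\norm{Hv}\le\norm{y-Hx}$. Stretching a displacement shaped like $v$ by a
factor near one therefore increases the distance to $y$ by at most a
factor near one, for every $H$. The rest is the formula for the volume
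of a cone.

Section~\ref{sec:model} states the results, and Section~\ref{sec:tool}
proves a general inequality for near ties. Section~\ref{sec:proof} proves
universality, and Section~\ref{sec:ensembles} compares the two ensembles.

\subsection*{Notation and preliminaries}
We write $A^*$ for the conjugate transpose, $\norm A$ for the Frobenius
norm, $\norm A_{\rm op}$ for the operator norm, and $\preceq$ for the
positive semidefinite order. Volumes are Lebesgue volumes in real and
imaginary parts. Logarithms are natural. A standard Gaussian matrix has
independent $\CN(0,1)$ entries. The squared norm $\gamma_k$ of $k$ such
entries has the gamma law of shape $k$ and is independent of their
direction. For integers $0<a<k$,
\begin{equation}\label{eq:gamma}
 \EE\,\gamma_k^{-a}=\frac1{(k-1)(k-2)\cdots(k-a)}\le\frac1{a!}.
\end{equation}

\section{Model and Main Results}\label{sec:model}
\subsection{Channel and random-coding conventions}
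Fix the antenna numbers $t,s$, a power $P>0$ and a rate $R\ge0$. The
input $X\in\CC^{t\times n}$ and output $Y\in\CC^{s\times n}$ are related by
\begin{equation}\label{eq:channel}
 Y_\tau=\sum_{\ell=0}^L\mathsf H_\ell X_{\tau-\ell}+W_\tau,
 \qquad W_\tau\sim\CN(0,\Sigma)\ \text{i.i.d.},
\end{equation}
with time indices modulo $n$ and noise independent of the message and
codebook. The memory, the taps and $\Sigma\succ0$ may vary with $n$, and
$\theta$ denotes their sequence.

A codebook consists of $M=\max\{2,\lceil e^{nR}\rceil\}$ independent
words with law $Q$. Messages are equiprobable. For a decoder $D$, let
$\overline P_e(D)$ be the ensemble-average error probability, and put
\[
 \underline E(D,Q,\theta)=\liminf_{n\to\infty}
 -\frac1n\log\overline P_e(D)\in[0,+\infty].
\]

\subsection{Frequency partition and coding ensembles}
From now on, all words are written in unitary discrete Fourier
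coordinates. Divide the frequencies $\omega_k=2\pi k/n$ into $B$
consecutive blocks of lengths $m_1,\ldots,m_B$, where
\begin{equation}\label{eq:scaling}
 m_i\asymp n/B\quad\text{uniformly in }i,\qquad B=o(n).
\end{equation}
The subscript $i$ selects the columns of block $i$. The prior $Q_1$ is
uniform on the sphere $\norm x^2=nP$. Given positive energies
$\mathbf E=(E_1,\ldots,E_B)$ with sum $nP$, the prior $Q_2(\mathbf E)$
has independent blocks, uniform on the spheres $\norm{x_i}^2=E_i$.

\subsection{Channel bound and main results}
Put $\mathsf H(\omega)=\sum_\ell\mathsf H_\ell e^{-\mathrm i\ell\omega}$.
Let $\bar\omega_i$ be a frequency in block $i$, and let $c$ be a constant
with $|\omega_k-\bar\omega_i|\le\sqrt c/B$ throughout each block. As
in~\cite{ef}, we assume
\begin{equation}\label{eq:variation}
 \frac{C_\theta}{B^2}\longrightarrow0,\qquad
 C_\theta=cP\sup_\omega\norm{\Sigma^{-1/2}\mathsf H'(\omega)}_{\rm op}^2.
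\end{equation}
The decoder $D_J$ of~\cite{ef} selects a codeword minimizing
\begin{equation}\label{eq:decoder}
 \sum_{i=1}^Ba_i\log\det R_i,\qquad
 a_i=m_i-s-t,\qquad
 R_i=x_i\bigl[I-y_i^*(y_iy_i^*)^{-1}y_i\bigr]x_i^*.
\end{equation}
Here $\log0=-\infty$, and ties are broken uniformly. For large $n$ every
received block has rank $s$ almost surely, so we consider only such
outputs.

\begin{theorem}[Whole-sphere universality]\label{thm:whole}
For every sequence of channels~\eqref{eq:channel} and partitions
satisfying \eqref{eq:scaling} and~\eqref{eq:variation},
\[
 \underline E(D_J,Q_1,\theta)=\underline E(\ML,Q_1,\theta).
\]
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:proof}.

\begin{theorem}[Prescribed-energy universality]\label{thm:block}
Under the same assumptions, for every sequence of positive energy
profiles with sum $nP$,
\[
 \underline E(D_J,Q_2(\mathbf E),\theta)
 =\underline E(\ML,Q_2(\mathbf E),\theta).
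\]
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:proof}.

\begin{theorem}[Comparison at natural energies]\label{thm:compare}
Under the same assumptions, if $E_i=Pm_i$, the exponent in
Theorem~\ref{thm:block} is at least the exponent in
Theorem~\ref{thm:whole}.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:ensembles}.

\medskip
These statements contain Theorems~1--3 of~\cite{ef}. That paper also
assumes $B\to\infty$ and $B^2\log n=o(n)$ throughout, $E_i\ge1$ in the
second theorem, and a bound on the gain in the third.

\subsection{Proof roadmap}
The proof of universality has three lemmas. Lemma~\ref{lem:ties} shows
that near ties are not much more probable than ML errors.
Lemma~\ref{lem:upper} bounds the PEP of $D_J$ from above by about
$e^{-U}$, where $U$ is an explicit log-determinant score.
Lemma~\ref{lem:cone} bounds the probability of a near tie from below by
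about $e^{-U}$. No result of~\cite{ef} is used.

\section{A General Tool: Near Ties}\label{sec:tool}
For a channel density $w$, an independent word $X'\sim Q$ and
$\lambda\ge0$, let
\[
 p_\lambda(x,y)=Q\{w(y\mid X')\ge e^{-\lambda}w(y\mid x)\}.
\]
The following is a finite-blocklength form of the threshold comparison
used in~\cite{merhav,hm,fl}.

\begin{lemma}[Near ties and ML errors]\label{lem:ties}
If $X\sim Q$ and $Y$ is the resulting output, then
\[
 \EE\min\{1,Mp_\lambda(X,Y)\}\le8e^\lambda\,\overline P_e(\ML).
\]
\end{lemma}
\begin{proof}
Fix a codebook and order its likelihoods at $y$ as
$w_1(y)\ge\cdots\ge w_M(y)$. Its ML error probability is
$M^{-1}\int\sum_{j\ge2}w_j\,dy$. The probability that some wrong message
has at least $e^{-\lambda}$ times the likelihood of the correct one is
\[
 \frac1M\int\Bigl(w_1\mathbf 1\{w_1\le e^\lambda w_2\}
 +\sum_{j\ge2}w_j\Bigr)dy
 \le\frac{2e^\lambda}M\int\sum_{j\ge2}w_j\,dy.
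\]
Averaged over codebooks, the left side is
$\EE[1-(1-p_\lambda)^{M-1}]$. Since $M\ge2$, we have
$1-(1-p)^{M-1}\ge1-e^{-Mp/2}\ge\frac14\min\{1,Mp\}$.
\end{proof}

\section{Proof of the Universality Theorems}\label{sec:proof}
\subsection{The score and its coordinates}\label{sec:coordinates}
Put $N=tn$ and $\eps=2(s+t)/\sqrt{\min_im_i}$. Then $\eps\to0$, and for
large $n$,
\begin{equation}\label{eq:eps}
 \eps\le\tfrac16,\qquad \eps^2m_i\ge4(s+t)^2\quad\text{for all }i.
\end{equation}
The two lemmas below use nothing else about $\eps$. Summing over blocks
gives $(s+t)B\le\eps^2n$.

Let $Q$ be either prior, and write $E_i=Pm_i$ when $Q=Q_1$. Define
\begin{equation}\label{eq:score}
 K_i=\frac t{E_i}R_i,\qquad
 U(x,y)=-\sum_im_i\log\det K_i,\qquad
 F(x)=\prod_i(\det K_i)^{a_i}.
\end{equation}
At a fixed output, $D_J$ minimizes $F$, so its PEP is
$p_J(x,y)=Q\{F(X')\le F(x)\}$.

We prove both lemmas first for $Q_1$, in the following coordinates.
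Scale the input so that $P=t$, which leaves $K_i$ unchanged and makes the
sphere $\norm x^2=N$. Multiply each block of $x$ and $y$ on the right by
a unitary matrix, depending only on $y$, so that
\[
 y_i=[\,b_i\ \ 0\,],\qquad x_i=[\,z_i\ \ v_i\,],\qquad
 m_iK_i=v_iv_i^*,
\]
where $b_i$ and $z_i$ have $s$ columns. This preserves the prior.
Collecting the blocks, write $y=(b,0)$ and $x=(z,v)$. The
arithmetic--geometric mean inequality for the eigenvalues of the $K_i$,
with weights $m_i/N$, gives
\begin{equation}\label{eq:amgm}
 e^{-U/N}\le\frac1N\sum_im_i\tr K_i=\frac{\norm v^2}N\le1.
\end{equation}
Each block of $Q_2(\mathbf E)$ is an instance of $Q_1$ with one block,
length $m_i$ and power $E_i/m_i$. It satisfies~\eqref{eq:eps} with the
same $\eps$, and the quantities $U$, $\log F$ and $N$ add over blocks.
The bounds for $Q_2(\mathbf E)$ will thus follow by multiplication.

\subsection{The universal PEP upper bound}
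\begin{lemma}[Determinant PEP bound]\label{lem:upper}
For either prior, every $x$ in its support and every $y$ with full-rank
blocks,
\[
 p_J(x,y)\le\exp\{-(1-\eps)U(x,y)+3\eps N\}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality it is enough to prove
\begin{equation}\label{eq:two}
 F(x)\le e^{-(1-\eps)U+\eps N},\qquad
 \EE\,F(X')^{-1}\le e^{2\eps N}.
\end{equation}
(If $F(x)=0$, the second bound gives $p_J=0$.) Both bounds multiply over
independent blocks, so take $Q=Q_1$.

For the first, we may assume $F(x)>0$. Since
$0\le a_i-(1-\eps)m_i\le\eps m_i$ and $\log\det K_i\le\tr K_i$,
\eqref{eq:amgm} gives
$\log F+(1-\eps)U\le\eps\sum_im_i\tr K_i\le\eps N$.

For the second, let $G\in\CC^{t\times n}$ be standard Gaussian. Its
residual in block $i$ is a $t\times(a_i+t)$ standard Gaussian matrix. By
Gram--Schmidt, the Gram determinant of this matrix is a product of
independent gamma variables of shapes $a_i+1,\ldots,a_i+t$.
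Hence~\eqref{eq:gamma} gives
\[
 \EE\,F(G)^{-1}\le\prod_i\Bigl(\frac{m_i^{a_i}}{a_i!}\Bigr)^t\le e^N.
\]
Write $G=\sqrt{\gamma_N/N}\,X'$, with independent factors, and put
$a=t\sum_ia_i$. By homogeneity,
\[
 \EE\,F(G)^{-1}=\EE(\gamma_N/N)^{-a}\cdot\EE\,F(X')^{-1}.
\]
Since $(1-\eps^2)N\le a<N$, \eqref{eq:gamma} also gives
\[
 \log\EE(\gamma_N/N)^{-a}=\sum_{j=1}^a\log\frac1{1-j/N}
 \ge N\int_{\eps^2}^1\log\frac1u\,du\ge(1-2\eps)N.
\]
The last step uses $\eps^2(1+2\log(1/\eps))\le2\eps$. This
proves~\eqref{eq:two}.
\end{proof}

\subsection{The cone lower bound}
For a list $A=(A_1,\ldots,A_B)$ of matrices with $t$ columns, let $Ax$
have blocks $A_ix_i$. We use the same notation for the parts $z$ and $v$.

\begin{lemma}[Competitors from a cone]\label{lem:cone}
For either prior, every $x$ in its support, every $y$ with full-rank
blocks, and every list $H$ of $s\times t$ matrices,
\[
 Q\bigl\{\norm{y-HX'}\le(1+4\eps)\norm{y-Hx}\bigr\}
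 \ge\exp\{-(1+\eps)U(x,y)-8\eps N\}.
\]
\end{lemma}
\begin{proof}
The event holds whenever it holds in each block, so it is again enough to
treat $Q_1$. Use the coordinates of Section~\ref{sec:coordinates},
absorbing the input scale into $H$. Let $\mathcal A$ be the event, viewed
as a subset of the sphere. We may assume $U<\infty$, so that every
$K_i\succ0$ and $\rho=\norm v/\sqrt N$ lies in $(0,1]$.

\emph{A set of directions.}
Let $T_i$ consist of the $t\times m_i$ matrices $[\,g\ \ h\,]$, where $g$
has $s$ columns, such that
\[
 \norm g^2/m_i+\norm{hh^*/m_i-I}^2\le\eps^2.
\]
These matrices satisfy
\begin{equation}\label{eq:typical}
 gg^*\preceq\eps^2m_iI,\qquad
 (1-\eps)m_iI\preceq hh^*\preceq(1+\eps)m_iI.
\end{equation}
For a standard Gaussian matrix, the quantity defining $T_i$ has mean
\[
 \frac{st}{m_i}+\frac{t^2(m_i-s)+ts^2}{m_i^2}
 \le\frac{(s+t)^2}{m_i}\le\frac{\eps^2}4.
\]
Thus $T_i$ has Gaussian probability at least $1/2$. By~\eqref{eq:typical},
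the Gaussian density on $T_i$ is at most $(\pi e^{1-\eps})^{-tm_i}$, so
$\Vol(T_i)\ge\frac12(\pi e^{1-\eps})^{tm_i}$. Let $T$ be the set of
directions $(\xi,\eta)$ with
\[
 \xi_i=\rho K_i^{1/2}g_i,\qquad \eta_i=K_i^{1/2}h_i,\qquad
 [\,g_i\ \ h_i\,]\in T_i.
\]
This linear map multiplies volume by $\rho^{2stB}e^{-U}$.
By~\eqref{eq:amgm}, $U\ge0$ and $\rho^{2stB}\ge e^{-sBU/n}\ge e^{-\eps U}$.
Therefore
\begin{equation}\label{eq:volume}
 \Vol(T)\ge2^{-B}(\pi e^{1-\eps})^Ne^{-(1+\eps)U}.
\end{equation}
Also, $m_iK_i=v_iv_i^*$ and~\eqref{eq:typical} give, for every list $A$
and every $(\xi,\eta)\in T$,
\begin{equation}\label{eq:shape}
 \norm{A\xi}\le\eps\rho\norm{Av},\qquad
 (1-\eps)\norm{Av}^2\le\norm{A\eta}^2\le(1+\eps)\norm{Av}^2.
\end{equation}

\emph{Each ray meets the sphere in $\mathcal A$.}
For $(\xi,\eta)\in T$, consider the ray
$x(\alpha)=(z+\alpha\xi,\alpha\eta)$ from the interior point $(z,0)$. We
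have
\[
 \norm{x(\alpha)}^2-N=2\alpha\Re\langle z,\xi\rangle
 +\alpha^2(\norm\xi^2+\norm\eta^2)-\norm v^2.
\]
Apply~\eqref{eq:shape} with $A_i=I$. The choice of $\rho$ gives
$|\langle z,\xi\rangle|\le\sqrt N\eps\rho\norm v=\eps\norm v^2$, so
\[
 (1-\eps)\alpha^2-2\eps\alpha-1
 \le\frac{\norm{x(\alpha)}^2-N}{\norm v^2}
 \le(1+\eps+\eps^2)\alpha^2+2\eps\alpha-1.
\]
At $\alpha=1-2\eps$ the upper bound is $-\eps+\eps^2+4\eps^4<0$. At
$\alpha=1+2\eps$ the lower bound is $\eps-4\eps^2-4\eps^3>0$. The ray
therefore meets the sphere at some $\alpha$ with $|\alpha-1|\le2\eps$.

Now apply~\eqref{eq:shape} with $A=H$. Since
$\norm{y-Hx}^2=\norm{b-Hz}^2+\norm{Hv}^2$, this point satisfies
\begin{align*}
 \norm{y-Hx(\alpha)}
 &\le\bigl(\norm{b-Hz}^2+\alpha^2\norm{H\eta}^2\bigr)^{1/2}
      +\alpha\norm{H\xi}\\
 &\le(1+2\eps)(\sqrt{1+\eps}+\eps)\norm{y-Hx}
 \le(1+4\eps)\norm{y-Hx}.
\end{align*}
Hence it belongs to $\mathcal A$.

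\emph{The volume of the cone.}
The segments joining $(z,0)$ to $\mathcal A$ form a cone, which we have
just shown to contain $(z,0)+(1-2\eps)T$. In real dimension $2N$, a
surface element $d\sigma$ of $\mathcal A$ contributes the volume
$\ell\,d\sigma/(2N)$, where $\ell$ is the distance from the apex to the
tangent hyperplane. This distance is at most twice the radius. The cone
thus has at most twice the volume it would have with its apex at the
origin. As the ball has volume $(\pi N)^N/N!\le(\pi e)^N$,
\[
 (1-2\eps)^{2N}\Vol(T)\le2\,Q_1(\mathcal A)\,(\pi e)^N.
\]
Insert~\eqref{eq:volume}, and use $1-2\eps\ge e^{-3\eps}$ and
$2^{B+1}\le e^{\eps N}$.
\end{proof}

\subsection{Completion of the universality proof}\label{sec:completion}
Multiplying the output by $\Sigma^{-1/2}$ preserves the row space of
every block, and changes neither decoder's error probability. We may
therefore take $\Sigma=I$. The channel is then $Y=\cH X+W$, where $W$ is
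standard Gaussian and $\cH$ multiplies column $k$ by
$\mathsf H(\omega_k)$. For the transmitted word and its output, put
\[
 Z=\min\{1,Me^{-U(X,Y)}\},\qquad
 E^\circ(Q)=\liminf_{n\to\infty}-\frac1n\log\EE Z.
\]
We show that both decoders have exponent $E^\circ(Q)$.

The union bound, Lemma~\ref{lem:upper} and Jensen's inequality give
\begin{equation}\label{eq:final-upper}
 \overline P_e(D_J)\le\EE\min\{1,Mp_J\}
 \le e^{3\eps N}M^\eps\,\EE Z^{1-\eps}
 \le e^{o(n)}(\EE Z)^{1-\eps}.
\end{equation}

For ML, put $\delta=\eps+\sqrt{C_\theta}/B$ and $\kappa=\delta^{-1/2}$.
Then $\delta\to0$, and we take $n$ so large that $\delta\le1/4$. Let
$H_i=\mathsf H(\bar\omega_i)$. Integrating $\mathsf H'$ within each block
gives
\begin{equation}\label{eq:flat}
 \norm{\cH x-Hx}\le\sqrt{nC_\theta}/B\le\delta\sqrt n
 \qquad\text{whenever }\norm x^2=nP.
\end{equation}
Consider the event $\mathcal G=\{\norm W^2\le\kappa n\}$. On
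$\mathcal G$, two uses of~\eqref{eq:flat} show that each word $x'$
counted by Lemma~\ref{lem:cone} satisfies
\[
 \norm{Y-\cH x'}\le(1+4\eps)(\norm W+\delta\sqrt n)+\delta\sqrt n
 \le\norm W+7\delta\sqrt{\kappa n}.
\]
Squaring shows that the log-likelihood of $x'$ is at least that of $X$
minus $\lambda=30\delta\kappa n=o(n)$. Thus
$p_\lambda\ge e^{-(1+\eps)U-8\eps N}$ on $\mathcal G$.
Lemma~\ref{lem:ties} and Jensen's inequality now give
\begin{equation}\label{eq:final-lower}
 \overline P_e(\ML)
 \ge\tfrac18e^{-\lambda-8\eps N}M^{-\eps}\,
     \EE[Z^{1+\eps}\mathbf 1_{\mathcal G}]
 \ge e^{-o(n)}\bigl(\EE[Z\mathbf 1_{\mathcal G}]\bigr)^{1+\eps}.
\end{equation}

By the Chernoff bound, $\PP(\mathcal G^c)\le2^{sn}e^{-\kappa n/2}$, which
decays superexponentially because $\kappa\to\infty$. Hence
$\EE[Z\mathbf 1_{\mathcal G}]$ also has liminf exponent $E^\circ(Q)$,
whether this is finite or infinite. Since $\eps\to0$,
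\eqref{eq:final-upper} and~\eqref{eq:final-lower} yield
\[
 \underline E(D_J,Q,\theta)\ge E^\circ(Q)\ge\underline E(\ML,Q,\theta).
\]
No decoder has smaller error probability than ML, so the three quantities
are equal. This proves Theorems~\ref{thm:whole} and~\ref{thm:block}.
\hfill$\square$

\section{Comparison of the Two Ensembles}\label{sec:ensembles}
For $E_i=Pm_i$, both priors use the same function $U$. To prove
Theorem~\ref{thm:compare}, we must show $E^\circ(Q_2)\ge E^\circ(Q_1)$.
We use the radial coupling of~\cite{ef}, but rescale the output together
with the input. This makes a gain condition unnecessary.

Let $G$ be standard Gaussian, with $S_i=\norm{G_i}^2$ and
$S=\sum_iS_i$. Put
\[
 \widetilde X_i=\sqrt{Pm_i/S_i}\,G_i,\qquad
 r_i=\sqrt{nS_i/(m_iS)},\qquad X_i=r_i\widetilde X_i.
\]
Then $X\sim Q_1$, while $\widetilde X\sim Q_2$ is independent of
$r=(r_i)$. By Chebyshev's inequality and~\eqref{eq:eps}, each of the
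independent events $|S_i/(tm_i)-1|\le\eps$ has probability at least
$1/2$. So, with probability at least $2^{-B}$, we have
$|r_i^2-1|\le3\eps$ for every $i$. Condition on such an $r$.

Let $Y=\cH X+W$, and set $\widetilde Y_i=Y_i/r_i$ and
$\widetilde W_i=W_i/r_i$. Then
$\widetilde Y=\cH\widetilde X+\widetilde W$. Each $Y_i$ has the same row
space as $\widetilde Y_i$, so
\[
 e^{-U(X,Y)}=e^{-U(\widetilde X,\widetilde Y)}\prod_ir_i^{2tm_i}
 \ge(1-3\eps)^Ne^{-U(\widetilde X,\widetilde Y)}.
\]
The noise $\widetilde W$ is independent of $\widetilde X$. At any $u$
with $\norm u^2\le\kappa n$, the ratio of its density to the standard
Gaussian density is
\[
 \prod_ir_i^{2sm_i}e^{-(r_i^2-1)\norm{u_i}^2}
 \ge(1-3\eps)^{sn}e^{-3\eps\kappa n}.
\]
Combining these bounds and averaging over $r$ gives
\[
 \EE_{Q_1}Z\ge2^{-B}(1-3\eps)^{(s+t)n}e^{-3\eps\kappa n}\,
 \EE_{Q_2}[Z\mathbf 1_{\mathcal G}].
\]
The prefactor is $e^{-o(n)}$, because $B=o(n)$ and
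$\eps\kappa\le\sqrt\delta\to0$. Therefore
$E^\circ(Q_1)\le E^\circ(Q_2)$.\hfill$\square$

\section{Discussion}
\subsection{Shorter blocks and growing memory}
Elkayam and Feder ask whether universality persists for blocks shorter
than their condition $B^2\log n=o(n)$ permits. Theorem~\ref{thm:whole}
shows that the block lengths may grow arbitrarily slowly. Suppose, for
example, that $\sum_\ell\norm{\Sigma^{-1/2}\mathsf H_\ell}_{\rm op}$
stays bounded. Then $C_\theta=O(L^2)$, and
$B=\lceil\sqrt{n(L+1)}\,\rceil$ satisfies both \eqref{eq:scaling}
and~\eqref{eq:variation} whenever $L=o(n)$. The corresponding range
in~\cite{ef} is $L^2\log n=o(n)$.

\subsection{The common exponent and limitations}
The proof identifies the exponent of both decoders as $E^\circ(Q)$,
which depends on the channel only through the law of $U(X,Y)$. Like the
results of~\cite{ef}, ours concern the cyclic channel and averages over
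the ensemble. Lemma~\ref{lem:cone} counts near ties, so it does not
recover the pointwise lower bound of~\cite{ef} on the exact matched PEP.
By Lemma~\ref{lem:ties}, that bound is not needed for error exponents.

\end{document}
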